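\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathrm{volume}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\eBG}{\mathrm{eBG}}
\newcommand{\eBGa}{\mathrm{eBGarea}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Enhanced Bishop-Gromov, One Geodesic at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The enhanced Bishop-Gromov theorem of Brown and Freedman bounds the volume of geodesic balls using all the eigenvalues of the Ricci tensor. The existing proofs shuffle coefficients among finitely many Jacobi equations and then pass to a continuum limit. We replace this with an inequality along a single geodesic, proved by one integration by parts and one tangent line. The theorem follows on integrating over geodesics. We obtain the area and volume bounds, at every radius, in their finite-volume form, in their infinite-volume form, and for all unimodular homogeneous spaces. The homogeneous bound was originally stated without the word ``unimodular''. We show by an explicit example that in that generality it is false.
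\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction for physicists}

A narrow pencil of geodesics spreads at a rate limited by the Ricci curvature along its direction of travel. That curvature usually changes during the journey. Brown and Freedman \cite{BF} discovered that one can often ignore the change and still get an upper bound on the total volume swept out. Our aim is a short answer to the following
\begin{equation}
\textbf{question:}\quad\text{why may each geodesic be treated as if it kept its initial curvature?}
\end{equation}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $d\ge2$. We write $S_q$ for the sphere of unit tangent vectors at $q$, and $dv$ for its usual measure, of total mass $\Omega_{d-1}$. For a unit vector $v$ put
\begin{equation}
k(v)=\frac{\Ric(v,v)}{d-1}.
\end{equation}
In constant curvature $\lambda$, a pencil has cross-section $\sn(\lambda,t)^{d-1}$ at time $t$, where
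\begin{equation}
\sn(\lambda,t)=
\begin{cases}
\sinh(\sqrt{-\lambda}\,t)/\sqrt{-\lambda} & \lambda<0,\\
t & \lambda=0,\\
\sin(\sqrt{\lambda}\,t)/\sqrt{\lambda} & \lambda>0,\ \lambda t^2<\pi^2,\\
0 & \lambda t^2\ge\pi^2.
\end{cases}
\end{equation}
The classical Bishop-Gromov (BG) bound \cite{BC} uses the single value $\lambda=\inf k$ for every pencil. The enhanced bound gives each pencil its own value:
\begin{equation}
\eBGa(q,t)=\int_{S_q}\sn(k(v),t)^{d-1}\,dv,\qquad
\eBG(q,t)=\int_0^t\eBGa(q,\tau)\,d\tau .
\end{equation}
Let $\vol(q,t)$ be the volume of the ball of radius $t$ about $q$. The main claims of \cite{BF} are
\begin{align}
\text{finite volume:}&\qquad \int_M\vol(q,t)\,dq\ \le\ \int_M\eBG(q,t)\,dq, \label{eq:introfinite}\\
\text{homogeneous:}&\qquad \vol(q,t)\ \le\ \eBG(q,t), \label{eq:introhom}
\end{align}
together with the same inequalities for the areas of spheres.

We prove Eq.~\ref{eq:introfinite} as stated. We prove Eq.~\ref{eq:introhom} whenever $M$ has a closed transitive group of isometries that is \emph{unimodular}, meaning that its Haar measure is invariant on both sides. This covers every compact homogeneous space, including the penalty metrics on $\mathrm{SU}(2^N)$ that motivated \cite{BF}. It also covers the noncompact examples treated there, such as $\mathbb H^2\times\R^2$. Some restriction is unavoidable: Appendix~\ref{sec:counter} gives a homogeneous space that violates Eq.~\ref{eq:introhom}.

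\subsection{Introduction for mathematicians}

Brown and Freedman reduce the problem to scalar Jacobi equations and use Liouville's theorem to see that the distribution of the coefficient does not depend on time. We keep these two steps. Averaging a curvature inequality by Liouville's theorem goes back at least to Green \cite{Green} and Berger.

The difficulty lies in the next step, which is to show that constant coefficients give the largest average. In \cite{BF} this is done by ``coefficient shuffling''. A monotonicity lemma leads to a rearrangement inequality for two equations, proved in four cases according to which solutions have vanished. An induction handles higher powers, a sorting argument handles finitely many equations, and an approximation argument handles a continuum of them. The only other treatment we know is that of Kwong \cite{Kw26}, for closed manifolds. It takes the finite inequality from \cite{BF} and carries out the limit in detail.

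We replace this whole chain by Lemma~\ref{lem:sep}, which concerns one solution. Its proof uses no comparison theorem, rearrangement or discretization. Two of its ingredients have precedents. The intermediate inequality Eq.~\ref{eq:weighted} is a case of a Jacobian estimate of Kwong \cite{Kw19,Kw22}, \cite[Proposition 1]{Kw26}; we include the short proof. The function $F$ below plays the role of a Kantorovich potential, dual to a rearrangement inequality of Lorentz type \cite{Lorentz}, and building such potentials by integrating along the expected optimizer is familiar in optimal transport \cite{Carlier}. What we add is that $F$ is explicit and convex, and that it fits Kwong's estimate exactly once the model curvature is chosen separately for each geodesic.

Our Theorems~\ref{thm:finite}, \ref{thm:infinite} and \ref{thm:hom} correspond to Theorems $2$, $2'$ and $5$ of \cite{BF}, the last with the correction just described. We make no claim about monotonicity of the ratios of the two sides. Such statements appear without a written proof in Theorems 3, 4, $3'$ and $4'$ of \cite{BF}, while Sec.~4.4.4 of that paper lists monotonicity of the volume ratio as unproved.

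\subsection{Heuristic proof overview}

Suppose the cross-section $j(t)^{d-1}$ of a pencil could be bounded by a cost $\int_0^tF(s,k(s))\,ds$, where $k(s)$ is the curvature met at time $s$. The average cost would depend only on the distribution of curvatures at each separate instant. It would not matter which geodesic met which curvature. If the bound were also exact for constant $k$, the theorem would follow.

Exactness tells us what $F$ must be. The two sides have to agree to first order about each constant $\lambda$. Lowering the curvature by a small impulse $\epsilon$ at time $s$ raises $j'$ by $\epsilon\sn(\lambda,s)$, and so raises $j(t)$ by $\epsilon\sn(\lambda,s)\sn(\lambda,t-s)$. This determines $\partial F/\partial k$. In Sec.~\ref{sec:jacobi} we check that the resulting $F$ works.

\section{A single Jacobi equation}\label{sec:jacobi}

\subsection{Simple example: separating two impulses}

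Take the example of \cite[Sec.~2.1]{BF}, namely $j''+kj=0$ with $j(0)=0$, $j'(0)=1$ and $k(s)=-\alpha\,\delta(s-1)-\beta\,\delta(s-2)$, where $\alpha,\beta\ge0$. Then
\begin{equation}
j(3)=3+2\alpha+2\beta+\alpha\beta\ \le\ \tfrac12(3+4\alpha+\alpha^2)+\tfrac12(3+4\beta+\beta^2).
\end{equation}
On the right the two instants have been separated, and equality holds when $\alpha=\beta$. So if $\alpha$ and $\beta$ are random with a given common distribution, the mean of $j(3)$ is largest when they coincide. We now do the same for a general coefficient.

\subsection{The cost function}

Fix a time $t>0$ and a real power $p\ge1$. For $\lambda<\pi^2/t^2$, the function $y=\partial_\lambda\sn(\lambda,\cdot)$ solves $y''+\lambda y=-\sn(\lambda,\cdot)$ on $[0,t]$ with $y(0)=y'(0)=0$. Hence
\begin{equation}\label{eq:duhamel}
-\partial_\lambda\sn(\lambda,t)=\int_0^t\sn(\lambda,s)\sn(\lambda,t-s)\,ds>0 .
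\end{equation}
For $0\le s\le t$ and $k\in\R$ define
\begin{equation}
F(s,k)=\int_k^\infty W(s,\lambda)\,d\lambda,\qquad
W(s,\lambda)=p\,\sn(\lambda,t)^{p-1}\sn(\lambda,s)\sn(\lambda,t-s),
\end{equation}
with the convention that $W=0$ for $\lambda\ge\pi^2/t^2$. The function $F$ is finite and nonnegative, and we need two properties of it.

First, Eq.~\ref{eq:duhamel} says that $\int_0^tW\,ds=-\partial_\lambda\bigl(\sn(\lambda,t)^p\bigr)$ for $\lambda<\pi^2/t^2$. Integrating in $\lambda$ gives, for every constant $k\in\R$,
\begin{equation}\label{eq:exact}
\text{exact on constants:}\qquad\int_0^tF(s,k)\,ds=\sn(k,t)^p .
\end{equation}
Second, each factor of $W$ is nonnegative and nonincreasing in $\lambda$, so $W$ is nonincreasing. Therefore, for all $k,\lambda\in\R$,
\begin{equation}\label{eq:tangent}
\text{tangent line:}\qquad F(s,k)\ \ge\ F(s,\lambda)+W(s,\lambda)\,(\lambda-k).
\end{equation}

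\subsection{Separation lemma}

\begin{lemma}[Separation]\label{lem:sep}
Let $k:[0,t]\to\R$ be continuous. Suppose $j\in C^2[0,t]$ is positive on $(0,t]$ and satisfies $j''+kj\le0$, $j(0)=0$ and $j'(0)=1$. Then
\begin{equation}
j(t)^p\ \le\ \int_0^tF(s,k(s))\,ds .
\end{equation}
\end{lemma}

\begin{proof}
As $\lambda$ runs from $-\infty$ to $\pi^2/t^2$, the value $\sn(\lambda,t)$ runs from $\infty$ to $0$. Choose $\lambda$ so that $\sn(\lambda,t)=j(t)$, and put
\[
a(s)=\sn(\lambda,s),\qquad b(s)=\sn(\lambda,t-s),\qquad h=\log(j/a).
\]
Substituting $j=ae^h$ into $j''+kj\le0$ and discarding the term $(h')^2$ gives $\lambda-k\ge h''+2a'h'/a$ on $(0,t]$. Multiply by $ab\ge0$. The Wronskian $a'b-ab'$ is the constant $a(t)$, so the result is
\[
ab\,(\lambda-k)\ \ge\ \bigl(ab\,h'+a(t)\,h\bigr)' .
\]
The expression being differentiated vanishes at $s=t$, because $b(t)=h(t)=0$. It tends to zero as $s\to0$, because $h\to0$ and $sh'=sj'/j-sa'/a\to0$. Since $W(s,\lambda)$ is a positive constant times $a(s)b(s)$, integration gives
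\begin{equation}\label{eq:weighted}
\int_0^tW(s,\lambda)\,\bigl(\lambda-k(s)\bigr)\,ds\ \ge\ 0 .
\end{equation}
Now integrate Eq.~\ref{eq:tangent} with $k=k(s)$, and use Eqs.~\ref{eq:weighted} and \ref{eq:exact}:
\[
\int_0^tF(s,k(s))\,ds\ \ge\ \int_0^tF(s,\lambda)\,ds=\sn(\lambda,t)^p=j(t)^p. \qedhere
\]
\end{proof}

\section{Geometry: integrating over geodesics}

Let $SM$ be the unit tangent bundle, $\varphi_s$ the geodesic flow, and $dL=dv\,dq$ the Liouville measure. Liouville's theorem states that $\varphi_s$ preserves $L$. For this, and for the standard facts about Jacobi fields that follow, see \cite{Chavel}.

Along the geodesic with initial velocity $v$, let $Y$ be the normal Jacobi tensor with $Y(0)=0$ and $Y'(0)=\mathrm{id}$. Put $J(v,s)=\det Y(s)$ before the first conjugate time, and $J(v,s)=0$ from that time on. As in \cite{BF}, we measure area by this Jacobian:
\begin{equation}\label{eq:polar}
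\area(q,t):=\int_{S_q}J(v,t)\,dv,\qquad\text{so that}\qquad \vol(q,t)\le\int_0^t\area(q,\tau)\,d\tau .
\end{equation}
The inequality holds because every point is reached from $q$ by a minimizing geodesic, which has no conjugate point in its interior. For the same reason, $\area(q,t)$ is at least the $(d-1)$-dimensional Hausdorff measure of the distance sphere.

Before the first conjugate time, $U=Y'Y^{-1}$ is symmetric and obeys the traced Riccati (Raychaudhuri) equation $\tr U'+\tr U^2+\Ric(\varphi_sv,\varphi_sv)=0$. The function $j=J^{1/(d-1)}$ is smooth there, with $j(0)=0$, $j'(0)=1$ and $j'/j=\tr U/(d-1)$. Since $(\tr U)^2\le(d-1)\tr U^2$, it satisfies
\[
j''(s)+k(\varphi_sv)\,j(s)\le0 .
\]
Lemma~\ref{lem:sep} with $p=d-1$ therefore gives, for every $v\in SM$,
\begin{equation}\label{eq:key}
\text{one-geodesic bound:}\qquad J(v,t)\ \le\ \int_0^tF\bigl(s,k(\varphi_sv)\bigr)\,ds .
\end{equation}
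This includes the geodesics with a conjugate point in $(0,t]$, for which the left side is zero and $F\ge0$.

\subsection{Enhanced-BG for finite volume}

\begin{thm}\label{thm:finite}
If $M$ has finite volume, then for every $t>0$
\[
\int_M\area(q,t)\,dq\le\int_M\eBGa(q,t)\,dq,\qquad
\int_M\vol(q,t)\,dq\le\int_M\eBG(q,t)\,dq .
\]
\end{thm}

\begin{proof}
Apply Eq.~\ref{eq:key}, then Liouville's theorem, then Eq.~\ref{eq:exact}:
\begin{equation}\label{eq:chain}
\begin{split}
\int_{SM}J(v,t)\,dL&\le\int_0^t\!\int_{SM}F(s,k(\varphi_sv))\,dL\,ds\\
&=\int_0^t\!\int_{SM}F(s,k(v))\,dL\,ds=\int_{SM}\sn(k(v),t)^{d-1}\,dL .
\end{split}
\end{equation}
The integrals may be interchanged because $F\ge0$. This is the area bound, and the volume bound follows by Eq.~\ref{eq:polar}.
\end{proof}

No curvature bound and no restriction on the radius were needed. The same computation works for any measure-preserving flow and any real $p\ge1$, so it also proves the integral shuffling comparison of \cite[Sec.~3]{Kw26}.

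\subsection{Enhanced-BG for infinite volume}

On a general manifold, the distribution of curvature seen by the geodesics leaving $q$ changes with time. Theorem $2'$ of \cite{BF} uses the distribution whose cumulative function is the supremum of those that occur. Any larger cumulative function also works.

\begin{thm}\label{thm:infinite}
Let $q\in M$ and $t>0$. Let $\Delta$ be a finite measure on $\R$ such that, for all $s\in[0,t]$ and $\lambda\in\R$, the set $E_{s,\lambda}=\{v\in S_q: k(\varphi_sv)\le\lambda\}$ has measure $|E_{s,\lambda}|\le\Delta((-\infty,\lambda])$. Then
\[
\area(q,t)\le\int_\R\sn(k,t)^{d-1}\,d\Delta(k),\qquad
\vol(q,t)\le\int_0^t\!\int_\R\sn(k,\tau)^{d-1}\,d\Delta(k)\,d\tau .
\]
\end{thm}

\begin{proof}
By the definition of $F$,
\[
\int_{S_q}F(s,k(\varphi_sv))\,dv=\int_\R W(s,\lambda)\,|E_{s,\lambda}|\,d\lambda\le\int_\R F(s,k)\,d\Delta(k).
\]
Integrating in $s$ and using Eqs.~\ref{eq:key} and \ref{eq:exact} gives the area bound. The hypothesis also holds for each $\tau<t$, so Eq.~\ref{eq:polar} gives the volume bound.
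\end{proof}

\subsection{Enhanced-BG for homogeneous spaces}

\begin{thm}\label{thm:hom}
Suppose a closed unimodular subgroup $G$ of the isometry group acts transitively on $M$. Then for every $q\in M$ and $t>0$
\[
\area(q,t)\le\eBGa(q,t),\qquad\vol(q,t)\le\eBG(q,t).
\]
\end{thm}

For compact $M$ this is already contained in Theorem~\ref{thm:finite}, since nothing depends on $q$. In general we need a form of Liouville's theorem on a single tangent sphere. We get it from the standard mass-transport argument for unimodular groups (compare \cite{BLPS}).

\begin{proof}
It suffices to show that every $G$-invariant Borel function $f\ge0$ on $SM$ satisfies
\begin{equation}\label{eq:sphere}
\int_{S_q}f(\varphi_sv)\,dv=\int_{S_q}f(v)\,dv .
\end{equation}
Indeed, taking $f=F(s,k(\cdot))$, we can then run Eq.~\ref{eq:chain} with $(S_q,dv)$ in place of $(SM,dL)$.

Let $\chi\ge0$ be a nonzero continuous function on $M$ with compact support. A closed group of isometries acts properly, so $\int_G\chi(gx)\,dg$ is finite. By transitivity and right invariance it is positive and independent of $x$. Scale $\chi$ so that it equals $1$. Haar measure on a unimodular group is invariant under inversion, so $\int_G\chi(g^{-1}x)\,dg=1$ as well.

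Regard $\chi$ as a function on $SM$ through the base point. The action of $G$ preserves $L$ and $f$ and commutes with $\varphi_s$. Substituting $v\mapsto g^{-1}v$ in the second step below, and using Liouville's theorem in the last, we find
\begin{align*}
\int_{SM}\chi(v)\,f(\varphi_sv)\,dL
&=\int_G\int_{SM}\chi(v)\,\chi(g\varphi_sv)\,f(\varphi_sv)\,dL\,dg\\
&=\int_G\int_{SM}\chi(g^{-1}v)\,\chi(\varphi_sv)\,f(\varphi_sv)\,dL\,dg\\
&=\int_{SM}\chi(\varphi_sv)\,f(\varphi_sv)\,dL=\int_{SM}\chi(v)\,f(v)\,dL .
\end{align*}
By homogeneity, the two ends are $\int_M\chi$ times the two sides of Eq.~\ref{eq:sphere}.
\end{proof}

\section{Conclusion}

The answer to our question is Eq.~\ref{eq:key}. The cross-section of each pencil is bounded by a cost that adds over instants of time and is exact in constant curvature. Once this cost is summed over geodesics, only the distribution of curvature at each instant matters.

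The one further requirement is that this distribution should not drift. The proof of Theorem 5 in \cite{BF} asserts that homogeneity is enough to prevent drift, and this is the step that needs unimodularity. The role of that condition is known in mechanics: Kozlov \cite{Kozlov} showed that it governs the existence of an invariant measure for the Euler-Poincar\'e equations on a Lie algebra. Without it, geodesics can turn systematically toward a direction of very negative curvature. Theorem~\ref{thm:infinite} still applies to such spaces, but Eq.~\ref{eq:introhom} can fail, as we now show.

\appendix

\section{Counterexample to the bound without unimodularity}\label{sec:counter}

Nothing above depends on this appendix. Let $c\ge2$ be an integer, and put $d=c(c+1)$ and $n=d-2$, so that $n>c$. On $\R^n\times\R\times\R$ consider the metric
\begin{equation}\label{eq:metric}
ds^2=e^{2z}|dx|^2+e^{-2cz}dy^2+dz^2 .
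\end{equation}
It is homogeneous, because the maps $(x,y,z)\mapsto(e^{-w}x+x_0,\ e^{cw}y+y_0,\ z+w)$ are isometries. It is a non-unimodular relative of the geometry Sol; the volume entropy of such metrics is studied in \cite{GL}. We take the origin as base point and omit it from the notation.

\begin{thm}\label{thm:counter}
For the metric of Eq.~\ref{eq:metric},
\[
\frac{\vol(1)}{\eBG(1)}\ \ge\ \frac{e^{(c+1)/7}}{6\,(c+1)^3}.
\]
The right side exceeds $1$ for $c\ge111$ and tends to infinity with $c$.
\end{thm}

We estimate the denominator and numerator in turn, making no attempt to minimize the dimension.

\subsection{Upper bound on the enhanced-BG volume}

In a metric $dz^2+\sum_ie^{2a_iz}dx_i^2$ the Ricci tensor is diagonal. The coordinate planes $(z,x_i)$ and $(x_i,x_l)$ have sectional curvatures $-a_i^2$ and $-a_ia_l$. The Ricci eigenvalues of Eq.~\ref{eq:metric} are therefore
\[
-(n-c)\ \text{ along } x,\qquad c(n-c)\ \text{ along } y,\qquad -(n+c^2)\ \text{ along } z .
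\]
So a unit vector $v$ with $z$-component $\zeta$ has $k(v)\ge\kappa$, where
\[
\kappa=-\frac{n-c+d\,\zeta^2}{n+1}<0,\qquad (n+1)(\kappa+1)=c+1-d\,\zeta^2 .
\]

Euler's product $\sn(\lambda,1)=\prod_{m\ge1}\bigl(1-\lambda/(\pi m)^2\bigr)$ shows that $\log\sn(\lambda,1)$ is concave for $\lambda<\pi^2$. Its slope at $\lambda=-1$ is $-\theta$, where $\theta=1/(e^2-1)$ lies between $\frac17$ and $\frac16$. Also $\sn(\kappa,\tau)\le\tau\sn(\kappa,1)$ for $0\le\tau\le1$, by convexity in $\tau$. Hence
\[
\sn(k(v),\tau)^{n+1}\le(\tau\sinh1)^{n+1}\,e^{-\theta(c+1)}\,e^{\theta d\zeta^2}.
\]

The average of $\zeta^{2m}$ over the unit sphere is $(2m-1)!!/\bigl(d(d+2)\cdots(d+2m-2)\bigr)$. Thus the even moments of $\sqrt d\,\zeta$ are at most those of a standard Gaussian, and the average of $e^{\theta d\zeta^2}$ is at most $(1-2\theta)^{-1/2}<\sqrt{3/2}$. Integrating over $v$ and $\tau$, and using $\Omega_{n+1}\le2\Omega_n$ and $\sqrt{3/2}\,\sinh1<3/2$, we get
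\begin{equation}\label{eq:upper}
\eBG(1)\ \le\ \frac3d\,\Omega_n(\sinh1)^n\,e^{-(c+1)/7}.
\end{equation}

\subsection{Lower bound on the true volume}

Forgetting $y$ projects our space onto $\mathbb H^{n+1}$, with metric $e^{2z}|dx|^2+dz^2$. The volume of a set is the integral over $\mathbb H^{n+1}$ of the lengths of its fibers.

Let $P\in\mathbb H^{n+1}$ be at distance $r<1$ from the origin. Parametrize the geodesic from the origin to $P$ at constant speed by $\sigma\in[0,1]$, and let $z(\sigma)$ be its height. For $|\eta|<1-r$, lift this geodesic by setting $y(0)=0$ and $y'(\sigma)=\eta\,e^{cz(\sigma)}$. The lift has length $\sqrt{r^2+\eta^2}<1$, so it ends in the unit ball. As $\eta$ varies, the endpoints fill a segment of the fiber over $P$. Since $|z'|\le1$, the length of this segment is
\[
2(1-r)\int_0^1e^{c(z(\sigma)-z(1))}\,d\sigma\ \ge\ 2(1-r)\,\frac{1-e^{-c}}{c}\ \ge\ \frac{2(1-r)}{c+1}.
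\]
The function $r^{-2}\sinh r$ decreases on $(0,1]$, so $\sinh r\ge r^2\sinh1$ there. In polar coordinates on $\mathbb H^{n+1}$ we obtain
\begin{equation}\label{eq:lower}
\begin{split}
\vol(1)&\ge\frac{2\,\Omega_n}{c+1}\int_0^1(1-r)\sinh^nr\,dr\\
&\ge\frac{2\,\Omega_n(\sinh1)^n}{(c+1)(2n+1)(2n+2)}\ \ge\ \frac{\Omega_n(\sinh1)^n}{2(c+1)\,d^2}.
\end{split}
\end{equation}

\subsection{Comparing the two}

Divide Eq.~\ref{eq:lower} by Eq.~\ref{eq:upper} and use $d\le(c+1)^2$. This gives the inequality of Theorem~\ref{thm:counter}. Its right side increases for $c\ge20$, and at $c=111$ we have $e^{16}>8.8\times10^6>6\cdot112^3$. \qed

\medskip
\noindent By Eq.~\ref{eq:polar}, the area bound also fails on these spaces at some radius below $1$.

\end{document}
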